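\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DI}{D^{\mathrm I}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathrm K}

\begin{document}
\title[Boundary contact and rigidity]{Boundary contact and rigidity of holomorphic maps between type-$\mathrm I$ irreducible bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M15, 32H35, 32H40; Secondary 28A78}

\begin{abstract}
Let $f:\DI_{p,q}\to\DI_{p',q'}$ be a holomorphic map, and let $E(f)$ be the set of boundary points $b$ with $\limsup_{t\to1}\|f(tb)\|=1$. In the rigidity theorems of Chan and Kim--Mok--Seo, we replace properness by a lower bound on the Hausdorff dimension of $E(f)$. In particular, if $p\ge q\ge4$, $q'<\min\{2q-1,p\}$ and $\dim E(f)>2pq-3$, then $f$ is of diagonal type. The bound $2pq-3$ is optimal. For $q=3$ we obtain the corresponding sharp result for the Kor\'anyi dimension. For $p\ge q\ge3$ and an arbitrary type-$\mathrm I$ target, we show that $\dim E(f)>2pq-2$ forces $f$ to be proper, and this bound is optimal as well.
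\end{abstract}
\maketitle

\section{Introduction}
Building on Mok--Tsai \cite{MT}, Tsai \cite{Tsai} showed that proper holomorphic maps between irreducible bounded symmetric domains of equal rank $\ge2$ are totally geodesic. Type-$\mathrm I$ domains of different ranks were treated by Tu \cite{Tu} and Ng \cite{Ng}, and by Kim--Zaitsev \cite{KZ} under a boundary smoothness assumption. Chan \cite{Chan} proved, with no such assumption, that every proper holomorphic map $\DI_{p,q}\to\DI_{p',q'}$ with $p\ge q\ge2$ and $q'<\min\{2q-1,p\}$ is of diagonal type. Kim--Mok--Seo \cite{KMS} then removed the condition $q'<p$, and the examples of Seo \cite{Seo} show that $2q-1$ cannot be increased. For larger targets, Kim \cite{Kim} and Gao \cite{Gao} have studied maps which are regular up to the boundary and preserve the Shilov boundary.

All of these results require the whole boundary, or an open piece of a boundary orbit, to be sent to the boundary. In this article we ask how much of the boundary is needed. It turns out that a set of measure zero is enough, and we find the critical dimension of this set.

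The domain $\DI_{p,q}$ is the open unit ball of the operator norm on the space $M(p,q;\C)$ of $p$-by-$q$ matrices. Its boundary has real dimension $2pq-1$. As in \cite{Chan}, a map $f:\DI_{p,q}\to\DI_{p',q'}$ is of \textbf{diagonal type} if, up to automorphisms of the two domains,
\[ f(Z)=\begin{bmatrix}Z&{\bf0}\\{\bf0}&h(Z)\end{bmatrix} \]
with $h$ holomorphic. We call $f$ \textbf{split} if, up to automorphisms, $f=\iota\circ(F_1,F_2)$. Here $F_1:\DI_{p,q}\to\Omega_1$ is a standard embedding in the sense of \cite{KMS}, $F_2:\DI_{p,q}\to\Omega_2$ is holomorphic, and $\iota$ is a holomorphic totally geodesic embedding of a product $\Omega_1\times\Omega_2$ of bounded symmetric domains into $\DI_{p',q'}$. The factor $\Omega_2$ may be a point.

For any holomorphic map $f:\DI_{p,q}\to\DI_{p',q'}$, we define the \textbf{contact set}
\[ E(f):=\Big\{b\in\partial\DI_{p,q}:\ \limsup_{t\to1^-}\|f(tb)\|=1\Big\}. \]
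No boundary regularity is assumed, and the radial limit need not exist. If $f$ is proper, then $E(f)$ is the whole boundary.

The smooth part of the boundary is fibered by faces over
\[ \Sigma:=\{uv^*:u\in\C^p,\ v\in\C^q,\ |u|=|v|=1\}, \]
and $E(f)$ meets it in a union of faces (Lemma \ref{lem:faces}). Put $E_0(f):=E(f)\cap\Sigma$ and $n:=p+q-1$. We write $\dim$ for the Euclidean Hausdorff dimension, and $\dim_\K$ for the Hausdorff dimension with respect to the Kor\'anyi metric $d(e,e'):=|1-\tr(e^*e')|^{1/2}$ on $\Sigma$. Then $\dim\Sigma=2n-1$ and $\dim_\K\Sigma=2n$. The corresponding codimensions in $\Sigma$ are denoted by $\codim$ and $\codim_\K$, and we set
\[ c(f):=\codim E_0(f),\qquad c_\K(f):=\codim_\K E_0(f). \]
For $\gamma\le3$, the inequality $c(f)<\gamma$ is equivalent to $\dim E(f)>2pq-1-\gamma$. Our main result is the following.

\begin{theorem}[Main Theorem]\label{thm:main}
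Let $f:\DI_{p,q}\to\DI_{p',q'}$ be a holomorphic map, where $p\ge q\ge3$, $q'<2q-1$ and $(p,q')\ne(q,2q-2)$. Suppose that
\begin{enumerate}
\item $q\ge4$ and $\dim E(f)>2pq-3$, or
\item $c_\K(f)<2$.
\end{enumerate}
Then $f$ is proper and split. If in addition $q'<p$, then $p'\ge p$, $q'\ge q$ and $f$ is of diagonal type.
\end{theorem}

The pair $(p,q')=(q,2q-2)$ does not occur when $q'<p$. We deduce Theorem \ref{thm:main} from \cite{Chan,KMS} and the following criterion for properness, which applies to every target. Put
\[ \kappa:=\begin{cases}2&\text{if }\min\{p',q'\}<p+q-2,\\ 1&\text{if }\min\{p',q'\}\ge p+q-2.\end{cases} \]

\begin{theorem}\label{thm:proper}
Let $p\ge q\ge2$, and let $f:\DI_{p,q}\to\DI_{p',q'}$ be a holomorphic map which is not proper. Then $E(f)$ has measure zero in $\partial\DI_{p,q}$. If $q\ge3$, then
\[ c_\K(f)\ge\kappa\qquad\text{and}\qquad c(f)\ge\min\{\kappa,q-2\}. \]
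Conversely, whenever $p'\ge p$ and $q'\ge q$, there is a non-proper polynomial map $f:\DI_{p,q}\to\DI_{p',q'}$ with $c(f)=c_\K(f)=\kappa$.
\end{theorem}

\begin{remark}\text{}
\begin{enumerate}
\item Both bounds in Theorem \ref{thm:main} are optimal for every target with $p'\ge p$ and $q'\ge q$.
\item Whenever $p\ge q\ge3$ and $q'<2q-1$, the conclusion of Theorem \ref{thm:main} also follows from $\dim E(f)>2pq-2$. For the excluded pair, with $p'\ge q'$, this is the optimal bound.
\item For $q=3$ we do not know whether $\dim E(f)>2pq-3$ suffices. For $q=2$ we prove only that positive measure suffices.
\item There is no analogue for $q=1$, because the ball carries nonconstant inner functions \cite{Al}.
\end{enumerate}
\end{remark}

The reason behind these results is that the contact set of an arbitrary holomorphic map is semialgebraic up to a small set.

\begin{theorem}\label{thm:structure}
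Let $p\ge q\ge2$, and let $f:\DI_{p,q}\to\DI_{p',q'}$ be holomorphic. There are a semialgebraic set $S\subset\Sigma$ and a null set $\mathcal N\subset\Sigma$ with $\codim_\K\mathcal N\ge2(q-2)$ such that $E_0(f)\smallsetminus\mathcal N=S\smallsetminus\mathcal N$.
\end{theorem}

The proof starts from the moduli maps of Mok--Tsai \cite{MT}, which are also the main tool in \cite{Tsai,Ng,Chan,KMS,Kim}. They describe the boundary values of $f$ on almost every face of a given rank, so by themselves they say nothing about a null set of maximal faces. We get around this by passing to the faces of rank one in the closure of a maximal face. A projection theorem (Section \ref{sec:proj}) shows that, for all maximal faces outside a set of small dimension, almost all of these smaller faces are generic. This gives Theorem \ref{thm:structure} in Section \ref{sec:moduli}. In Section \ref{sec:alg} we show that $f$ is proper if $S$ has interior points, and also if $S$ contains a hypersurface and $q'<p+q-2$. The second case rests on a Levi form computation. The proofs are completed in Section \ref{sec:proof}.

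\section{Preliminaries}
Throughout, $p\ge q\ge2$, $D:=\DI_{p,q}$, $D':=\DI_{p',q'}$, and $f:D\to D'$ is holomorphic. The letter $C$ denotes a positive constant which may change from line to line. We use the following results on proper maps.

\begin{theorem}[cf.\ Chan {\cite[Theorem 1.1]{Chan}}, Kim--Mok--Seo {\cite[Theorem 1.2]{KMS}}]\label{thm:known}
Suppose that $f$ is proper.
\begin{enumerate}
\item If $q'<\min\{2q-1,p\}$, then $p'\ge p$, $q'\ge q$ and $f$ is of diagonal type.
\item If $\min\{p',q'\}<2q-1$, then $f$ is split.
\end{enumerate}
\end{theorem}

In \cite{KMS} the target is assumed to have rank $\ge2$. This is automatic, since proper maps do not lower the rank \cite{Tsai}.

\subsection{Faces and flags}
Give $V:=\C^q\oplus\C^p$ the Hermitian form
\[ \langle(v,u),(v',u')\rangle:=v'^*v-u'^*u. \]
We use the same symbol for the form on $V':=\C^{q'}\oplus\C^{p'}$. The graph $\Gamma(Z):=\{(v,Zv):v\in\C^q\}$ is positive definite exactly when $Z\in D$, and semipositive exactly when $Z\in\overline D$. The null vectors of a semipositive subspace $A$ form its radical $\rad A$.

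For $1\le k\le q-1$, let $\Sigma_k\subset M(p,q;\C)$ be the manifold of partial isometries of rank $k$, so that $\Sigma_1=\Sigma$. For $\tau\in\Sigma_k$ put
\[ L_\tau:=\{(v,\tau v):v\in\operatorname{im}\tau^*\},\qquad D_\tau:=\{W\in D:\tau^*W=0,\ W\tau^*=0\}. \]
The map $\tau\mapsto L_\tau$ identifies $\Sigma_k$ with the set of totally null $k$-planes in $V$. In particular, $\Sigma$ is a real hyperquadric in $\PP(V)$. The set $\tau+D_\tau$ is a face of $D$, and $D_\tau\cong\DI_{p-k,q-k}$.

For $e\in\Sigma$ we write $\tau\ge e$ if $L_\tau\supset L_e$. This means that $\tau=e+\tau'$ for a partial isometry $\tau'\in\overline{D_e}$ of rank $k-1$. Let $m_e$ be the probability measure on $\{\tau\in\Sigma_k:\tau\ge e\}$ that is invariant under the stabilizer of $e$ in $U(p)\times U(q)$.

Let $\mathcal F_k$ be the manifold of flags $\psi=(L,H)$ in $V$ with $L\subset H$, where $L$ has dimension $k$ and $H$ has codimension $k$. The map $\tau\mapsto(L_\tau,L_\tau^\perp)$ identifies $\Sigma_k$ with the fixed set of the antiholomorphic involution $(L,H)\mapsto(H^\perp,L^\perp)$. Thus $\Sigma_k$ is a maximally totally real, real-analytic submanifold of $\mathcal F_k$. We will often use that such a submanifold meets a nowhere dense complex-analytic set in a set of measure zero. Define
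\[ X_\psi:=\{Z\in D:L\subset\Gamma(Z)\subset H\},\qquad\mathcal D_k:=\{\psi\in\mathcal F_k:X_\psi\ne\varnothing\}. \]
The nonempty sets $X_\psi$ are convex, and they are the characteristic subdomains of rank $q-k$. Their moduli space $\mathcal D_k$ is open and connected.

\begin{theorem}[cf.\ Mok--Tsai \cite{MT}; see also {\cite[Section 2.1]{KMS}}]\label{thm:MT}
Every meromorphic function on $\mathcal D_k$ extends to a rational function on $\mathcal F_k$.
\end{theorem}

A \emph{limit map of $f$ at} $e\in\Sigma$ is a locally uniform limit $g:D_e\to\overline{D'}$ of the maps $W\mapsto f(t_j(e+W))$, for some sequence $t_j\to1^-$. By Montel's theorem, every such sequence has a subsequence which gives a limit map.

\begin{lemma}\label{lem:faces}
If $g$ is a limit map at $e$, then $\rad\Gamma(g(W))$ does not depend on $W\in D_e$. The face $e+D_e$ lies in $E(f)$ if $e\in E_0(f)$, and is disjoint from $E(f)$ otherwise.
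\end{lemma}
\begin{proof}
Suppose $g(W_0)x=y$ and $|x|=|y|=1$. The maximum principle gives $y^*g(W)x\equiv1$, so $g(W)x\equiv y$. This proves the first assertion. The second follows, because $e+W\in E(f)$ if and only if $\rad\Gamma(g(W))\ne0$ for some limit map $g$.
\end{proof}

The faces $e+D_e$ are the fibers of a smooth bundle over $\Sigma$, and the rest of $\partial D$ has dimension $2pq-4$. This gives the relation between $c(f)$ and $\dim E(f)$ stated in the introduction. It also shows that $E(f)$ is null if $E_0(f)$ is null.

\subsection{The two dimensions}
Let $\mathcal H_e\subset T_e\Sigma$ be the complex tangent space of $\Sigma\subset\PP(V)$. These hyperplanes form a contact structure, and $\mathcal H_e$ is the kernel of the differential of $e'\mapsto\operatorname{Im}\tr(e^*e')$ at $e$. We have
\[ d(e,e')^2\asymp|e-e'|^2+|\operatorname{Im}\tr(e^*e')|. \]
So the Kor\'anyi ball $B_r(e)$ is comparable to a box with $2n-2$ sides of length $r$ along $\mathcal H_e$ and one transversal side of length $r^2$. The following standard facts are consequences of this (cf.\ \cite{BRS}). The volume of $B_r(e)$ is comparable to $r^{2n}$. Every $X\subset\Sigma$ satisfies
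\begin{equation}\label{eq:compare}
\codim X\le\codim_\K X\le2\codim X.
\end{equation}
Finally, $\codim_\K M=\codim M$ for a smooth submanifold $M$ with $T_eM\not\subset\mathcal H_e$ for all $e\in M$.

\section{A projection theorem}\label{sec:proj}
The aim of this section is the following statement.

\begin{proposition}\label{pro:proj}
Let $2\le k\le q-1$, and let $\mathcal B\subset\Sigma_k$ be a Borel set of measure zero. Then
\[ \codim_\K\{e\in\Sigma:m_e(\mathcal B)>0\}\ge2(k-1). \]
\end{proposition}

We follow the Fourier-analytic approach to Marstrand's projection theorem (see \cite{Mat}), with spherical harmonics in place of the Fourier transform.

For $l\ge2$, let $Y^l_{a,b}$ be the space of spherical harmonics of bidegree $(a,b)$ on the unit sphere of $\C^l$. Its normalized zonal function is $R^l_{a,b}(u'^*u)$ (cf.\ \cite{Fol}). Here $R^l_{b,a}=\overline{R^l_{a,b}}$, and for $a\ge b$,
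\[ R^l_{a,b}(z)=z^{a-b}\frac{P_b^{(l-2,a-b)}(2|z|^2-1)}{P_b^{(l-2,a-b)}(1)}=z^{a-b}\,{}_2F_1(-b,a+l-1;l-1;1-|z|^2). \]
These polynomials are bounded by $1$ on the closed disc. They are orthogonal for the measure
\[ d\eta_l:=\frac{l-1}{\pi}(1-|z|^2)^{l-2}\,d\mathrm{Area}(z), \]
which is the distribution of $u'^*u$ for a random unit vector $u$. Put $\lambda_{a,b}:=(a+1)(b+1)$.

\begin{lemma}\label{lem:disc}
The following hold, with $C$ depending only on $l$.
\begin{enumerate}
\item $|1-R^l_{a,b}(z)|\le C\lambda_{a,b}|1-z|$ for $|z|\le1$.
\item If $2\le k<l$, then $R^l_{a,b}$ is a convex combination of the polynomials $R^k_{a-j,b-j}$, $0\le j\le\min\{a,b\}$, and
\[ 0\le\int R^l_{a,b}\,\overline{R^k_{a-j,b-j}}\,d\eta_k\le C\lambda_{a,b}^{-(k-1)}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $a\ge b$. In (1) we may also assume $\lambda_{a,b}|1-z|\le1$. The $i$-th term of the hypergeometric series has modulus at most $(\lambda_{a,b}(1-|z|^2))^i/i!$, and $|1-z^{a-b}|\le(a-b)|1-z|$. This gives (1).

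For (2) we use the connection formula for Jacobi polynomials \cite[18.18(iv)]{DLMF},
\[ P_b^{(\alpha,\beta)}=\frac{(\beta+1)_b}{(\gamma+\beta+2)_b}\sum_{i=0}^b\frac{\gamma+\beta+2i+1}{\gamma+\beta+1}\,\frac{(\gamma+\beta+1)_i(b+\beta+\alpha+1)_i}{(\beta+1)_i(b+\gamma+\beta+2)_i}\,\frac{(\alpha-\gamma)_{b-i}}{(b-i)!}\,P_i^{(\gamma,\beta)}, \]
with $\alpha=l-2$, $\gamma=k-2$ and $\beta=a-b$. Its coefficients are positive. Evaluation at $z=1$ then shows that the resulting expansion of $R^l_{a,b}$ is a convex combination.

Now put $i=b-j$, and use $P_i^{(\gamma,\beta)}(1)=\binom{i+\gamma}{i}$ together with
\[ \int_0^1(1-t)^\gamma t^\beta P_i^{(\gamma,\beta)}(2t-1)^2\,dt=\frac{(i+\gamma)!\,(i+\beta)!}{(2i+\gamma+\beta+1)\,i!\,(i+\gamma+\beta)!}. \]
We find that the integral in (2) equals
\[ (k-1)!\,(l-2)!\cdot\frac{a!\,b!}{(a+l-2)!\,(b+l-2)!}\cdot\binom{j+l-k-1}{j}\cdot\frac{(a+b-j+l-2)!}{(a+b-j+k-1)!}. \]
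The last three factors are at most $\lambda_{a,b}^{-(l-2)}$, $C(b+1)^{l-k-1}$ and $C(a+1)^{l-k-1}$, respectively. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:proj}]
All invariant measures are normalized to have mass one. The manifold $\Sigma$ is the quotient of $S^{2p-1}\times S^{2q-1}$ by the diagonal circle action. Hence $L^2(\Sigma)$ is the orthogonal sum of the spaces
\[ \pi=Y^p_{a,b}\otimes Y^q_{a',b'},\qquad a-b=b'-a'. \]
These are pairwise inequivalent irreducible representations of $U(p)\times U(q)$. The zonal function of $\pi$ is
\[ \omega_\pi(uv^*,u'v'^*)=R^p_{a,b}(z)\,\overline{R^q_{b',a'}(w)},\qquad z=u'^*u,\quad w=v'^*v. \]
An equivariant averaging operator acts on $\pi$ as multiplication by the corresponding average of $\omega_\pi$. Put $\lambda_\pi:=\max\{\lambda_{a,b},\lambda_{a',b'}\}$.

Suppose the proposition fails. By Frostman's lemma in metric spaces \cite{How}, there is a probability measure $\mu$ carried by $\{e:m_e(\mathcal B)>0\}$ such that
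\[ \mu(B_r(e))\le Cr^s\quad\text{for all }e,r,\qquad\text{where } s>2n-2(k-1). \]
Let $\mu_\pi$ be the component of $\mu$ in $\pi$.

We have $d(e,e')^2=|1-z\bar w|$. If the phases are chosen so that $w\ge0$, then $|1-z|$ and $|1-w|$ are at most $2d(e,e')^2$. Lemma \ref{lem:disc}(1) therefore gives $|1-\omega_\pi|\le C\lambda_\pi d^2$. So there is $\varepsilon>0$ such that averaging over Kor\'anyi balls of radius $r$ has eigenvalue at least $1/2$ on $\pi$ whenever $\lambda_\pi\le\varepsilon r^{-2}$. Applied to $\mu$, this averaging produces a nonnegative function with integral $1$ and supremum at most $Cr^{s-2n}$. Hence
\begin{equation}\label{eq:frostman}
\sum_{\lambda_\pi\le\varepsilon r^{-2}}\|\mu_\pi\|_2^2\le Cr^{s-2n}.
\end{equation}

Let $\mathcal R:L^2(\Sigma)\to L^2(\Sigma_k)$ be the operator which averages a function over $\PP(L_\tau)$. Its adjoint is $\mathcal R^*\chi(e)=\int\chi\,dm_e$. For two independent random points of $\PP(L_\tau)$ we have $z=w$, with distribution $\eta_k$. So $\mathcal R^*\mathcal R$ acts on $\pi$ by
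\[ \rho_\pi=\int R^p_{a,b}\,\overline{R^q_{b',a'}}\,d\eta_k. \]
Expand the factor with the smaller value of $\lambda$ as a convex combination of the polynomials $R^k$, and apply the estimate of Lemma \ref{lem:disc}(2) to the other factor. This is allowed because $k<q\le p$, and it gives $\rho_\pi\le C\lambda_\pi^{-(k-1)}$. Summing dyadically and using (\ref{eq:frostman}), we obtain
\[ \sum_\pi\|\mathcal R\mu_\pi\|_2^2=\sum_\pi\rho_\pi\|\mu_\pi\|_2^2\le C\sum_{j\ge0}2^{-2j(k-1)}\,2^{j(2n-s)}<\infty. \]
The functions $\mathcal R\mu_\pi$ are mutually orthogonal, so their sum lies in $L^2(\Sigma_k)$. Testing against $U(p)\times U(q)$-finite functions shows that this sum is a density for the measure $\int m_e\,d\mu(e)$. Hence $\int m_e(\mathcal B)\,d\mu(e)=0$, which contradicts the choice of $\mu$.
\end{proof}

\section{Moduli maps and boundary values}\label{sec:moduli}
From now on, $k:=q-1$. We first treat the faces of rank one. The next lemma is the method of \cite{MT}, applied to a map which need not be proper.

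\begin{lemma}\label{lem:A}
There are a rational map $A$ from $\mathcal F_k$ to a Grassmannian of $V'$, with indeterminacy locus $I$, and a Borel null set $\mathcal B\subset\Sigma_k$ containing $I\cap\Sigma_k$, with the following properties.
\begin{enumerate}
\item If $\psi\notin I$ and $Z\in X_\psi$, then $A(\psi)\subset\Gamma(f(Z))$. If $\tau\in\Sigma_k\smallsetminus I$, then $A(\tau)$ is semipositive.
\item If $\tau\in\Sigma_k\smallsetminus\mathcal B$, then $f_\tau(W):=\lim_{t\to1^-}f(t(\tau+W))$ exists locally uniformly on $D_\tau$, and
\[ \bigcap_{W\in D_\tau}\Gamma(f_\tau(W))=A(\tau). \]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\psi\in\mathcal D_k$ put $A^0(\psi):=\bigcap_{Z\in X_\psi}\Gamma(f(Z))$, and let $m$ be the least dimension of these spaces. Locally on $\mathcal D_k$, choose holomorphic sections $Z_j(\psi)\in X_\psi$, $j\ge0$, whose values are dense in an open subset of each $X_\psi$. Then
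\[ A^0(\psi)=\{(x,f(Z_0)x):(f(Z_j)-f(Z_0))x=0\text{ for all }j\}. \]
Therefore $\dim A^0=m$ outside a nowhere dense analytic set, and $A^0$ defines a meromorphic map on $\mathcal D_k$ by Cramer's rule. By Theorem \ref{thm:MT} it extends to a rational map $A$. The first assertion in (1) follows by continuity.

For $\tau\in\Sigma_k$ and $|\zeta|\le1$, consider the flag
\[ \psi(\zeta,\tau):=\big(\{(v,\zeta\tau v):v\in\operatorname{im}\tau^*\},\ \{(v,u):\tau^*u=\zeta\tau^*\tau v\}\big). \]
For $|\zeta|<1$ we have $X_{\psi(\zeta,\tau)}=\zeta\tau+D_\tau$. For $|\zeta|=1$ the flag is the point $\zeta\tau$ of $\Sigma_k$. In particular, if $\tau\notin I$, then $A(\tau)$ is the limit of the positive definite spaces $A(\psi(t,\tau))$ as $t\to1^-$. This completes the proof of (1).

Fix $t_0<1$ so close to $1$ that $\tau\mapsto\psi(t_0,\tau)$ is a maximally totally real embedding. Then $\dim A^0(\psi(t_0,\tau))=m$ for almost every $\tau$. Fix such a $\tau$, and a dense sequence $W_j$ in $D_\tau$. By Fatou's theorem and the Cauchy estimates, for almost every $\zeta$ on the unit circle, $f(t\zeta\tau+W)$ converges locally uniformly in $W$ as $t\to1^-$. The limit is $f_{\zeta\tau}(W)$.

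Stack the matrices $f(\zeta\tau+W_j)-f(\zeta\tau)$ on top of each other. Some minor of order $q'-m$ is nonzero at $\zeta=t_0$. This minor is a bounded holomorphic function of $\zeta$ on the disc, so its radial limits are nonzero almost everywhere. Thus
\[ \dim\bigcap_W\Gamma(f_{\zeta\tau}(W))\le m \]
for almost every $\zeta$ on the circle. If moreover $\zeta\tau\notin I$, then (1) shows, on passing to the limit, that this intersection contains the $m$-plane $A(\zeta\tau)$. Now (2) follows from Fubini's theorem.
\end{proof}

We now transfer this information to the maximal faces. For $\phi=(\ell,H_1)\in\mathcal F_1$, let
\[ \mathcal T(\phi):=\{(L,H)\in\mathcal F_k:\ell\subset L,\ H\subset H_1\}. \]
This is a connected flag manifold. The set $I_1:=\{\phi:\mathcal T(\phi)\subset I\}$ is a proper algebraic subset of $\mathcal F_1$. For $\phi\notin I_1$ define
\[ A_1(\phi):=\bigcap_{\psi\in\mathcal T(\phi)\smallsetminus I}A(\psi). \]
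A vector lies in $A_1(\phi)$ exactly when its exterior product with the Pl\"ucker vector of $A$ vanishes on $\mathcal T(\phi)$. So the condition $\nu\in A_1(\phi)$ defines a closed algebraic subset of $(\mathcal F_1\smallsetminus I_1)\times V'$. Put
\begin{align*}
S&:=\{e\in\Sigma\smallsetminus I_1:A_1(e)\text{ contains a nonzero null vector}\},\\
\mathcal N&:=\{e\in\Sigma:m_e(\mathcal B)>0\}.
\end{align*}
Then $S$ is semialgebraic, and $\mathcal N$ contains $I_1\cap\Sigma$.

\begin{lemma}\label{lem:A1}\text{}
\begin{enumerate}
\item If $\phi\notin I_1$ and $Z\in X_\phi$, then $A_1(\phi)\subset\Gamma(f(Z))$.
\item If $e\in\Sigma\smallsetminus I_1$, then $A_1(e)$ is semipositive. It contains every vector which lies in $A(\tau)$ for a set of $\tau\ge e$ of positive $m_e$-measure.
\item If $e\in\Sigma\smallsetminus\mathcal N$ and $g$ is a limit map at $e$, then $\rad\Gamma(g(W))=\rad A_1(e)$ for all $W\in D_e$.
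\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(Z,\psi)$ with $\psi\in\mathcal T(\phi)$ and $Z\in X_\psi$ form a manifold. It maps onto $X_\phi$, and it maps submersively to $\mathcal T(\phi)$. Hence the sets $X_\psi$ with $\psi\in\mathcal T(\phi)\smallsetminus I$ have dense union in $X_\phi$. So (1) follows from Lemma \ref{lem:A}(1).

The set $\{\tau\ge e\}$ is maximally totally real in $\mathcal T(e)$. Together with Lemma \ref{lem:A}(1), this gives (2).

If $k=1$, then (3) follows from Lemma \ref{lem:A}(2). Let $k\ge2$, and write $\tau=e+\tau'$. Since $m_e(\mathcal B)=0$, for almost every $\tau'$ we have $e+\zeta\tau'\notin\mathcal B$ for almost every $\zeta$ on the circle. Fix such a $\tau'$, let $W\in D_{e+\tau'}$, and let $t_j$ be the sequence defining $g$. The functions
\[ \zeta\longmapsto f(t_j(e+\zeta\tau'+W)) \]
are uniformly bounded and holomorphic near the closed disc. They converge to $g(\zeta\tau'+W)$ in the open disc, and to $f_{e+\zeta\tau'}(W)$ almost everywhere on the circle. By dominated convergence, $g(\zeta\tau'+W)$ is the Poisson integral of $f_{e+\zeta\tau'}(W)$.

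If $(x,y)\in A_1(e)$, then $f_{e+\zeta\tau'}(0)x=y$ for almost every $\zeta$, so $g(0)x=y$. Conversely, let $(x,y)\in\rad\Gamma(g(0))$. By Lemma \ref{lem:faces}, $g(\cdot)x\equiv y$. Using a countable dense set of $W$, we get $f_\tau(\cdot)x\equiv y$ for $m_e$-almost every $\tau$. Then $(x,y)\in A_1(e)$ by Lemma \ref{lem:A}(2) and part (2). Thus $\rad\Gamma(g(0))=\rad A_1(e)$, and Lemma \ref{lem:faces} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:A1}(3), a point $e\notin\mathcal N$ lies in $E_0(f)$ if and only if it lies in $S$. The set $\mathcal N$ is null by Fubini's theorem. For $q\ge3$, Proposition \ref{pro:proj} gives $\codim_\K\mathcal N\ge2(q-2)$.
\end{proof}

\section{Semialgebraic contact sets}\label{sec:alg}
For $Z\in M(p,q;\C)$, let
\[ C_Z:=\{(\ell,H_1)\in\mathcal F_1:\ell\subset\Gamma(Z)\subset H_1\}\cong\PP^{q-1}\times\PP^{p-1}. \]
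If $Z\in D$, then $\phi\in C_Z$ means that $Z\in X_\phi$. If $b\in e+D_e$, then $e\in C_b$.

\subsection{Contact along an open set}
Radial contact almost everywhere does not by itself control $f$ near the remaining boundary points. We obtain this control by polarization.

\begin{proposition}\label{pro:open}
If $S$ has nonempty interior in $\Sigma$, then $f$ is proper.
\end{proposition}
\begin{proof}
On a nonempty Zariski open set $U_1\subset\mathcal F_1\smallsetminus I_1$, the space $A_1(\phi)$ has constant dimension and depends regularly on $\phi$. The spans
\[ \mathcal E(Z):=\sum_{\phi\in C_Z\cap U_1}A_1(\phi), \]
for generic $Z$, define a rational map into a Grassmannian of $s$-planes in $V'$. Indeed, the family $C_Z$ is trivial over $M(p,q;\C)$, and finitely many of its constant sections give the whole span generically. We have $s\ge1$ because $S$ meets $U_1$.

Let $G:M(p,q;\C)\to\bigwedge^sV'$ be a polynomial Pl\"ucker vector of this rational map. Whenever $G(Z)\ne0$, we write $\mathcal E(Z)$ for the plane it represents. By continuity and Lemma \ref{lem:A1}(1), for such $Z$,
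\[ A_1(\phi)\subset\mathcal E(Z)\quad\text{if }\phi\in C_Z\cap U_1,\qquad\mathcal E(Z)\subset\Gamma(f(Z))\quad\text{if }Z\in D. \]
Put $\Delta(Z,W):=\langle G(Z),G(W)\rangle$, using the form induced on $\bigwedge^sV'$. Then $\Delta(Z,Z)/|G(Z)|^2$ is the determinant of $\langle\cdot,\cdot\rangle$ on $\mathcal E(Z)$ in a Euclidean orthonormal basis.

Let $e\in S\cap U_1$ and $b\in e+D_e$. If $G(b)\ne0$, then $\mathcal E(b)$ is semipositive and contains a nonzero null vector. So $\Delta(b,b)=0$ in all cases. Such points $b$ fill an open piece of the smooth boundary of $D$. The polynomial $\delta(Z,W):=\det({\bf I}_q-W^*Z)$ is irreducible in $(Z,\overline W)$, and this open piece is maximally totally real in its zero set. Hence
\[ \Delta(Z,W)=\delta(Z,W)\,\Theta(Z,W) \]
for a Hermitian symmetric polynomial $\Theta$.

Choose finitely many $W_i\in D$ such that the polynomials $\Theta(\cdot,W_i)$ form a basis for the span of all $\Theta(\cdot,W)$. There are constants $c_{ij}$ with
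\[ \Theta(Z,W)=\sum_{i,j}c_{ij}\,\Theta(Z,W_i)\,\overline{\Theta(W,W_j)}. \]
Each $\delta(\cdot,W_i)$ is nowhere zero on $\overline D$, so $|\Theta(Z,W_i)|\le C|G(Z)|$ there. It follows that
\[ \Delta(Z,Z)\le C\,\delta(Z,Z)\,|G(Z)|^2\qquad(Z\in D). \]
On the other hand, $\langle\nu,\nu\rangle\ge\frac12(1-\|f(Z)\|^2)|\nu|^2$ for $\nu\in\Gamma(f(Z))$. Therefore
\[ (1-\|f(Z)\|^2)^s\le C\det({\bf I}_q-Z^*Z) \]
wherever $G(Z)\ne0$, and hence on all of $D$. So $f$ is proper.
\end{proof}

\subsection{Contact along a hypersurface}
The next proof uses the Levi form, as in \cite{BH,KZ}, and orthogonality along null subspaces, as in \cite{GN}. An alternative between holomorphic and antiholomorphic moduli maps also appears in \cite{KMS}, for proper maps.

\begin{proposition}\label{pro:hyp}
Suppose that $q\ge3$, $q'<p+q-2$ and $\codim S\le1$. Then $f$ is proper.
\end{proposition}
\begin{proof}
By Proposition \ref{pro:open}, it is enough to show that $S$ has nonempty interior.

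By semialgebraic stratification, $S$ contains a connected real-analytic hypersurface $M$ of $\Sigma$ on which $\rad A_1(e)$ has constant dimension and depends real-analytically on $e$. A contact structure has no integral hypersurface, so after shrinking $M$ we may assume that $T_eM\ne\mathcal H_e$ everywhere. After shrinking again, there are a linear subspace $\Lambda\subset V'$ and a nowhere zero real-analytic map $\nu:M\to V'$ with
\[ \Lambda\cap\rad A_1(e)=\C\,\nu(e)\qquad(e\in M). \]
Let $\sigma(e)$ be a real-analytic generator of $L_e$. We use $d\sigma$ to identify $\mathcal H_e$ with $L_e^\perp/L_e$, which carries a Hermitian form of signature $(q-1,p-1)$. Then
\[ T_e:=T_eM\cap\mathcal H_e=\{w\in\mathcal H_e:\operatorname{Re}\langle w,\alpha\rangle=0\} \]
for some nonzero $\alpha=\alpha(e)\in\mathcal H_e$.

\smallskip\noindent\emph{Step 1. There are real-valued real-analytic functions $P$ and $Q$ on $M$ such that}
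\begin{equation}\label{eq:PQ}
\langle d\nu(w),d\nu(w')\rangle=P\langle w,w'\rangle-Q\langle w',w\rangle\qquad(w,w'\in T_e).
\end{equation}

Call $\tau\ge e$ \emph{transversal} if the tangent space $L_\tau/L_e$ of $\PP(L_\tau)$ is not contained in $T_e$. For such $\tau$, the set $M\cap\PP(L_\tau)$ is a real hypersurface of $\PP(L_\tau)$ near $e$. If also $\tau\notin I$, then $\nu$ maps this hypersurface into the totally null space $\rad A(\tau)$. Hence
\begin{equation}\label{eq:null}
\langle d\nu(w),\nu\rangle=0,\qquad\langle d\nu(w),d\nu(w)\rangle=0
\end{equation}
for $w\in T_e\cap(L_\tau/L_e)$. Since $e\notin I_1$, the points $\tau\notin I$ are dense in $\{\tau\ge e\}$. So (\ref{eq:null}) holds for every transversal $\tau$, by continuity.

Because $k\ge2$, every null vector $w\in T_e$ with $\langle w,\alpha\rangle\ne0$ lies in $L_\tau/L_e$ for a transversal $\tau$. The real quadratic form $\langle w,w\rangle$ on $T_e$ has at least three positive and three negative squares. So these vectors are dense in its null cone, and the cone spans $T_e$. Thus the first identity in (\ref{eq:null}) holds on all of $T_e$. The second holds on the whole null cone, which implies
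\[ \operatorname{Re}\langle d\nu(w),d\nu(w')\rangle=J_1\operatorname{Re}\langle w,w'\rangle\qquad(w,w'\in T_e) \]
for a real function $J_1$.

The one-form $\operatorname{Im}\langle d\sigma,\sigma\rangle$ on $M$ has kernel $T_e$. By the first identity in (\ref{eq:null}), we have $\operatorname{Im}\langle d\nu,\nu\rangle=J_2\operatorname{Im}\langle d\sigma,\sigma\rangle$ for a real function $J_2$. Taking exterior derivatives and restricting to $T_e$, we get
\[ \operatorname{Im}\langle d\nu(w),d\nu(w')\rangle=J_2\operatorname{Im}\langle w,w'\rangle. \]
Both $J_1$ and $J_2$ are real-analytic. Now (\ref{eq:PQ}) holds with $P-Q=J_1$ and $P+Q=J_2$.

\smallskip\noindent\emph{Step 2. Either $P\equiv0$ or $Q\equiv0$.}

Embed $\mathcal F_1$ in $\PP(V)\times\overline{\PP(V)}$ by $(\ell,H_1)\mapsto(\ell,H_1^\perp)$, so that $\Sigma$ lies on the diagonal. Then $\mathcal H_e\otimes\C=\mathcal H_e\oplus\overline{\mathcal H_e}$, and
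\[ T_e\otimes\C=\{\xi=(\xi_1,\overline{\xi_2}):\langle\xi_1,\alpha\rangle+\langle\alpha,\xi_2\rangle=0\}. \]
Let $M^\C\subset\mathcal F_1\smallsetminus I_1$ be a local complexification of $M$. It is a complex hypersurface. The map $\nu$ extends holomorphically to $M^\C$, and $\nu(\phi)\in A_1(\phi)$ there by the identity theorem. Complexifying (\ref{eq:PQ}) gives
\begin{equation}\label{eq:PQC}
\langle d\nu(\xi),d\nu(\xi)\rangle=P\langle\xi_1,\xi_1\rangle-Q\langle\xi_2,\xi_2\rangle\qquad(\xi\in T_e\otimes\C).
\end{equation}

Let $e\in M$ and $b=e+W\in e+D_e$. The tangent space of $C_b$ at $e$ consists of the vectors $\xi$ with $\xi_1\in\Gamma(b)/L_e$ and $\xi_2\in\Gamma(b)^\perp/L_e$. These two subspaces of $\mathcal H_e$ are orthogonal complements. The first is positive definite of dimension $q-1$, and the second is negative definite of dimension $p-1$. Every such decomposition of $\mathcal H_e$ arises from some $b$.

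Since $\alpha\ne0$, the manifold $C_b$ is transversal to $M^\C$ at $e$. Hence
\[ \Xi_b:=T_eC_b\cap(T_e\otimes\C) \]
has dimension $p+q-3$. Let $g$ be a limit map at $e$, defined by a sequence $t_j$. By Lemma \ref{lem:A1}(1), $\nu$ maps $C_{t_jb}\cap M^\C$ into $\Gamma(f(t_jb))$. By transversality, these intersections converge to $C_b\cap M^\C$ near $e$. So $\nu$ maps a neighborhood of $e$ in $C_b\cap M^\C$ into $\Gamma(g(W))$, and in particular
\begin{equation}\label{eq:contain}
\C\,\nu(e)+d\nu(\Xi_b)\subset\Gamma(g(W)).
\end{equation}

The space $\Gamma(g(W))$ is semipositive of dimension $q'$. Since $p\ge q\ge3$, the space $\Xi_b$ contains nonzero vectors of both forms $(\xi_1,0)$ and $(0,\overline{\xi_2})$. Thus (\ref{eq:PQC}) gives $P\ge0$ and $Q\ge0$. If both were positive at $e$, then (\ref{eq:PQC}) would be positive definite on $\Xi_b$. As $\nu(e)$ is null, the left side of (\ref{eq:contain}) would then have dimension $p+q-2>q'$, which is impossible. So $PQ\equiv0$, and the claim follows from real-analyticity.

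\smallskip\noindent\emph{Step 3. The map $[\nu]:M\to\PP(V')$ extends holomorphically or antiholomorphically to a neighborhood of $M$ in $\PP(V)$.}

Suppose $Q\equiv0$, and let $e\in M\smallsetminus\mathcal N$. Let $\xi=(0,\overline{\xi_2})$, where $\xi_2\in\alpha^\perp$ is a negative vector, and choose $b$ with $\xi\in\Xi_b$. By (\ref{eq:PQC}) and (\ref{eq:contain}), $d\nu(\xi)$ is a null vector in $\Gamma(g(W))$. It also lies in $\Lambda$. Lemma \ref{lem:A1}(3) then gives $d\nu(\xi)\in\C\,\nu(e)$.

Since $p-1\ge2$, the negative vectors span $\alpha^\perp$, which is the complex tangent space of $M$ in $\PP(V)$. Thus $[\nu]$ satisfies the tangential Cauchy--Riemann equations at $e$. Every nonempty open subset of $M$ has Kor\'anyi codimension $1$, while $\codim_\K\mathcal N\ge2$. So $M\smallsetminus\mathcal N$ is dense in $M$, and $[\nu]$ is a CR map.

The submanifold $M\subset\PP(V)$ is generic, because it has real codimension $2$ and $\alpha^\perp$ has complex codimension $2$. Real-analytic CR functions on a generic real-analytic submanifold extend holomorphically \cite[Section 1.7]{BER}. Hence $[\nu]$ has a holomorphic extension $\widetilde\nu$. If $P\equiv0$, the same argument with $\xi=(\xi_1,0)$ and $q-1\ge2$ gives an antiholomorphic extension $\widetilde\nu$.

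\smallskip\noindent\emph{Step 4. The set $S$ has nonempty interior.}

Fix $e_0\in M$ and a transversal $\tau_0\ge e_0$ with $\tau_0\notin I$. Let $U$ be a small ball about $e_0$ in an affine chart of $\PP(V)$. For every $\tau\in\Sigma_k$ near $\tau_0$, the connected set $\PP(L_\tau)\cap U$ contains a real hypersurface lying in $M$. The map $\widetilde\nu$ sends this hypersurface into $\PP(\rad A(\tau))$. By the identity theorem, it sends all of $\PP(L_\tau)\cap U$ there.

Now let $e\in\Sigma$ be close to $e_0$. The points $\tau\ge e$ near $\tau_0$ form a nonempty open subset of $\{\tau\ge e\}$. For each of them, $\widetilde\nu(e)$ is a null line in $A(\tau)$. By Lemma \ref{lem:A1}(2), this line lies in $A_1(e)$, so $e\in S$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:proper}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Replacing $f(Z)$ by $f(Z)^T$ affects neither $E(f)$ nor properness, so for the lower bounds we may assume $q'\le p'$. By Theorem \ref{thm:structure}, $E_0(f)\subset S\cup\mathcal N$. Since $f$ is not proper, Proposition \ref{pro:open} gives $\codim S\ge1$. Hence $E_0(f)$ and $E(f)$ are null sets.

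Let $q\ge3$. Propositions \ref{pro:open} and \ref{pro:hyp} give $\codim S\ge\kappa$. By (\ref{eq:compare}), we also have $\codim_\K S\ge\kappa$ and $\codim\mathcal N\ge q-2$. Therefore
\[ c_\K(f)\ge\min\{\kappa,2(q-2)\}=\kappa,\qquad c(f)\ge\min\{\kappa,q-2\}. \]

It remains to give the examples. In each case we add zero rows and columns to obtain a map into $\DI_{p',q'}$.

If $\kappa=2$, let $f(Z)$ be $Z$ with its last row replaced by zeros. Then $E_0(f)=\{uv^*:u_p=0\}$, which has codimension $2$.

If $\kappa=1$, write $Z=[Z_1,Z_2]$, where $Z_1$ consists of the first two columns. In the spirit of the generalized Whitney maps of \cite{Seo}, define
\[ f(Z):=\begin{bmatrix}Z_1Z_1^T&Z_2\\Z_2^T&{\bf0}\end{bmatrix}\in M(p+q-2,p+q-2;\C). \]
For $Z\in\overline D$ and $(y,x)\in\C^p\oplus\C^{q-2}$ we have
\begin{align*}
|f(Z)(y,x)|^2&=|Z(Z_1^Ty,x)|^2+|Z_2^Ty|^2\\
&\le\|Z\|^2(|Z_1^Ty|^2+|x|^2)+|Z_2^Ty|^2\\
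&\le|Z^Ty|^2+\|Z\|^2|x|^2\le\|Z\|^2(|y|^2+|x|^2).
\end{align*}
So $f$ maps $D$ into $\DI_{p+q-2,p+q-2}$. For $Z=uv^*$, equality holds throughout exactly when $y=t\bar u$ and $(t\bar v_1,t\bar v_2,x)\in\C v$ for some $t\in\C$. This has a nonzero solution $(y,x)$ if and only if $(v_1,v_2)$ and $(\bar v_1,\bar v_2)$ are linearly dependent. Hence
\[ E_0(f)=\{uv^*:\operatorname{Im}(v_1\bar v_2)=0\}, \]
which has codimension $1$.

In both examples $E_0(f)\ne\Sigma$, so $f$ is not proper. Moreover, $E_0(f)$ is invariant under $e\mapsto\zeta e$ for $|\zeta|=1$, and the orbits of this action are transversal to the contact hyperplanes. Hence $c_\K(f)=c(f)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $q'\le2q-2\le p+q-2$, and $q'=p+q-2$ only for the excluded pair. So $\kappa=2$. Hypothesis (1) says that $q\ge4$ and $c(f)<2$, and hypothesis (2) says that $c_\K(f)<2$. In either case $f$ is proper by Theorem \ref{thm:proper}. The remaining assertions follow from Theorem \ref{thm:known}.
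\end{proof}

The restrictions in low rank come from the use of faces of positive dimension in Lemma \ref{lem:A}. To improve the bound on $\mathcal N$ by this method, one would have to use points of the Shilov boundary, where no rational moduli map is available in general. This leaves the following question.

\begin{problem}
Let $f:\DI_{p,q}\to\DI_{p',q'}$ be a non-proper holomorphic map. Is $c(f)\ge\kappa$ when $q=3$? Is $c_\K(f)\ge\kappa$ when $q=2$?
\end{problem}

\end{document}
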